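\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage,color,colortbl}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cs}{2^\omega}
\newcommand{\K}{\mathrm{K}}
\newcommand{\uh}{\upharpoonright}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\WR}{\mathrm{W2R}}
\newcommand{\MLR}{\mathrm{MLR}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

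\begin{document}

\title{Relative weak $2$-randomness\\via open covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $A\leq_\WR B$ if every sequence that is weakly $2$-random relative to $B$ is weakly $2$-random relative to $A$. The analogous relation for Martin-L\"of randomness, LR-reducibility, is understood through its characterization by open covers. We give such a characterization for $\leq_\WR$: it holds if and only if every generalized test relative to $A$ is covered, level by level, by a generalized test relative to $B$ together with one fixed $B$-c.e.\ open set. In particular, $\leq_\WR$ is arithmetical. For almost every $B$, and for every low $B$, the condition says that $A\leq_\LR B$ and that Kurtz randomness relative to $B'$ implies Kurtz randomness relative to $A'$.

The same method determines $\Low(\WR,\KR)$, the missing entry in the table of lowness classes for weak $2$-, Martin-L\"of, computable, Schnorr and Kurtz randomness. Every weakly $2$-random sequence is Kurtz random relative to $A$ if and only if $A$ computes no diagonally non-computable function or $A$ is often traceable by $\emptyset'$.

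Finally, we show that a $\Delta^0_2$ set has continuum many $\leq_\WR$-predecessors unless it is $\K$-trivial.
\end{abstract}

\section{Introduction}

We begin with a plan of the paper. The rest of this section fixes notation, recalls the randomness notions involved, and describes the two problems that we solve. Section~\ref{sec:weights} collects four short lemmas on tests, weights and independent events.

Section~\ref{sec:main} contains the main lemma. Bienvenu and Miller~\cite{BM} reduced many lowness questions to one alternative: either a given open set $[W]$ has a cover of the right kind, or some random sequence is a concatenation of strings from $W$. We prove an alternative of the same sort in which $W$ is replaced by a sequence of shrinking sets and the cover by a generalized test. Section~\ref{sec:apps} applies it twice. In Section~\ref{ssec:kurtz} we characterize $\Low(\WR,\KR)$ (Theorem~\ref{thm:kurtz}). In Section~\ref{ssec:red} we characterize the reducibility associated with weak $2$-randomness (Theorem~\ref{thm:red}).

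Section~\ref{sec:reform} connects the two applications. It restates the second in terms of LR-reducibility and traces, under a hypothesis that holds for almost every oracle, and it counts the predecessors of a $\Delta^0_2$ set.

\subsection{Basic notation}

Subsets of $\N$ are identified with elements of $\cs$, and strings and tuples with numbers. The uniform measure is $\mu$, the cylinder above a string $\sigma$ is $[\sigma]$, and $[R]=\bigcup_{\sigma\in R}[\sigma]$ for a set $R$ of strings. We put $(\cO\mid\sigma)=\{X:\sigma X\in\cO\}$, and $\mu(\cO\mid\sigma)$ is the measure of this set. An open set is \emph{bounded} if its measure is less than $1$. If $X=\sigma Y$, then $Y$ is a \emph{tail} of $X$.

Let $\langle z,r\rangle$ be the usual pairing function, so that $\langle z,r\rangle\geq r$. For $x=\langle z,r\rangle$ put $\|x\|=r$. The \emph{weight} of $S\subseteq\N$ and the open set associated with $S$ are
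\[
\wt(S)=\sum_{x\in S}2^{-\|x\|},\qquad
\cO(S)=\bigcup\big\{[\sigma]:\langle\sigma,|\sigma|\rangle\in S\big\}.
\]
Thus $\mu(\cO(S))\leq\wt(S)$. To \emph{cap} an enumeration at $q$ is to stop it just before its weight would exceed $q$. This does not change a set of weight at most $q$. Note that $B'$ can decide whether the weight of a $B$-c.e.\ set, or the measure of a $B$-c.e.\ open set, is at most a given rational.

Prefix-free complexity relative to $B$ is denoted by $\K^B$. We use the \emph{coding theorem}: if $p\colon\N\to\mathbb{R}^{\geq0}$ is $B$-left-c.e.\ and summable, then $p(z)=O(2^{-\K^B(z)})$. See~\cite{DH} for this and other background.

\subsection{Randomness notions}

\begin{defn}
A \emph{generalized $B$-test} is a decreasing sequence $(\cV_n)$ of uniformly $B$-c.e.\ open sets with $\mu(\cV_n)\to0$. It is a \emph{Martin-L\"of $B$-test} if $\mu(\cV_n)\leq2^{-n}$ for all $n$. A sequence is in $\WR^B$ (resp.\ $\MLR^B$) if it lies in $\bigcap_n\cV_n$ for no generalized (resp.\ Martin-L\"of) $B$-test. It is in $\KR^B$, or \emph{Kurtz random} relative to $B$, if it lies in no null $\Pi^0_1(B)$ class.
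\end{defn}

The intersections of generalized $B$-tests are exactly the null $\Pi^0_2(B)$ classes. Membership in each of the three classes is unaffected by adding or deleting a finite prefix. We need Ku\v{c}era's theorem~\cite{Kucera}: if $X\in\MLR^B$ and $\cO$ is a bounded $B$-c.e.\ open set, then some tail of $X$ is outside $\cO$.

Two properties of oracles will appear. In neither do we assume that one oracle computes the other. A function $d$ is \emph{$B$-DNC} if $d(e)\neq\Phi^B_e(e)$ whenever the latter is defined.

\begin{defn}
$C$ is \emph{often traceable by $D$} if for every function $f\leq_TC$ there are a $D$-computable function $h$ and a $D$-computable sequence $(T_n)$ of finite sets, given by canonical indices, such that $|T_n|\leq2^n$ for all $n$ and
\[
(\forall m)(\exists n)\ \big[\,m\leq n\leq h(m)\text{ and }f(n)\in T_n\,\big].
\]
\end{defn}

This is a two-oracle form of the computably often traceability of H\"olzl and Merkle~\cite{HM}, which Kihara and Miyabe~\cite{KM} related to Kurtz randomness.

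\subsection{Lowness and weak $2$-randomness: the state of the art}

For randomness notions $\mathscr R\subseteq\mathscr S$, let $\Low(\mathscr R,\mathscr S)=\{A:\mathscr R\subseteq\mathscr S^A\}$. These classes are known when both notions are among weak $2$-, Martin-L\"of, computable (CR) and Schnorr (SR) randomness; see the table in~\cite{BM}. Kjos-Hanssen~\cite{KH26} recently added entries for Kolmogorov--Loveland randomness. For $\mathscr S=\KR$, the work of Stephan and Yu~\cite{SY} and of Greenberg and Miller~\cite{GM} gives the first three lines below.

\begin{center}
\small
\begin{tabular}{|l|l|}
\hline
$\mathscr R$ & $\Low(\mathscr R,\KR)$\\ \hline\hline
$\KR$ & hyperimmune-free and of non-DNC degree\\ \hline
SR, CR & non-high and of non-DNC degree\\ \hline
$\MLR$ & of non-DNC degree\\ \hline
$\WR$ & \cellcolor[gray]{.85}of non-DNC degree, or often traceable by $\emptyset'$\\ \hline
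\end{tabular}
\end{center}

The last line was left open. Bienvenu and Miller remark that it differs from the line above it, but they do not treat Kurtz randomness. Our first problem is to fill it in, and the shaded entry is the answer.

The second problem concerns the comparison of two oracles. Nies~\cite{Nies} defined $A\leq_\LR B$ to mean $\MLR^B\subseteq\MLR^A$. Kjos-Hanssen~\cite{KH07} showed that this holds if and only if every bounded $A$-c.e.\ open set is contained in a bounded $B$-c.e.\ open set. Kjos-Hanssen, Miller and Solomon~\cite{KMS} showed that it holds if and only if $\K^B\leq\K^A+O(1)$. Bienvenu and Miller obtained covering characterizations of the corresponding relations for computable and Schnorr randomness; see also Liu~\cite{Liu} on the former.

For weak $2$-randomness, write $A\leq_\WR B$ if $\WR^B\subseteq\WR^A$. The sets $A\leq_\WR\emptyset$ are the $\K$-trivial ones~\cite{DNWY,KMS}. More generally, it follows from~\cite{KMS} that $A\leq_\LR B$ and $A\leq_TB'$ together imply $A\leq_\WR B$. Barmpalias, Miller and Nies~\cite{BMN} studied the relation in detail. They showed that it implies $\leq_\LR$, that the two agree on the $\Delta^0_2$ sets but not in general, and that a lower cone can be uncountable. The definition of $\leq_\WR$ is $\Pi^1_1$. To our knowledge no characterization of it was known, nor even whether it is Borel.

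\section{Testing weak $2$-randomness via weighted sets}\label{sec:weights}

It will be convenient to let the indices of a test be computed from the jump, in the manner of the partially relativized tests of~\cite{BMN,BM}. The first lemma, a standard observation, says that this is harmless.

\begin{lem}\label{lem:limit}
Let $(\cH_n)$ be a sequence of $B$-c.e.\ open sets whose indices are computable from $B'$, with $\mu(\cH_n)\to0$. Then there is a generalized $B$-test $(\cV_m)$ with $\cH_0\cap\dots\cap\cH_m\subseteq\cV_m$ for all $m$. Hence $\bigcap_n\cH_n$ is disjoint from $\WR^B$. In particular, $\WR^B\subseteq\KR^{B'}$.
\end{lem}

\begin{proof}
Approximate the index of $\cH_n$ computably in $B$, and let $\cH_{n,s}$ be the $B$-c.e.\ open set named at stage $s$. Put $\cV_m=\bigcap_{n\leq m}\bigcup_{s\geq m}\cH_{n,s}$. These sets are uniformly $B$-c.e.\ and decreasing, and $\cV_m\supseteq\cH_0\cap\dots\cap\cH_m$. For each $n$ we have $\cV_m\subseteq\cH_n$ when $m$ is large, so $\mu(\cV_m)\to0$. For the last claim, a null $\Pi^0_1(B')$ class is the intersection of a $B'$-computable sequence of clopen sets whose measures tend to $0$.
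\end{proof}

\begin{defn}
A sequence $(H_n)$ of subsets of $\N$ is \emph{$B$-vanishing} if each $H_n$ is $B$-c.e., an index for $H_n$ can be computed from $n$ using $B'$, and $\wt(H_n)\to0$. We also put
\[
E^B=\{\langle z,r\rangle:\K^B(z)<r\},\qquad
\cE^B=\cO(E^B)=\{X:(\exists n)\ \K^B(X\uh n)<n\}.
\]
\end{defn}

The set $\cE^B$ is the first level of the usual universal Martin-L\"of $B$-test. It has measure at most $1/2$.

\begin{lem}\label{lem:absorb}
(i) If the sets $L_j$ are uniformly $B$-c.e.\ and $\wt(L_j)\leq2^{-j}$, then $L_j\subseteq E^B$ for all large $j$.\\
(ii) There is a constant $c$ such that, if the $B$-c.e.\ set with index $i$ has weight at most $1$ and contains $\langle z,r\rangle$, then $\K^B(z)\leq r+i+c$.
\end{lem}

\begin{proof}
For (i), the function $p(z)=\sum_j\sum_{r:\langle z,r\rangle\in L_j}2^{j/2-r}$ is $B$-left-c.e.\ and summable. So $\K^B(z)\leq r-j/2+O(1)$ for $\langle z,r\rangle\in L_j$. For (ii), let $W_i$ be the $i$th $B$-c.e.\ set capped at $1$, and use $p(z)=\sum_i\sum_{r:\langle z,r\rangle\in W_i}2^{-i-r}$.
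\end{proof}

The next lemma is due to Kjos-Hanssen, Merkle and Stephan~\cite{KMeS}. We repeat the proof, since we need it with two unrelated oracles.

\begin{lem}\label{lem:dnc}
The following are equivalent:\\
(i) $C$ computes a $B$-DNC function.\\
(ii) $C$ computes a function $y$ with $\K^B(y(n))\geq n$ for all $n$.
\end{lem}

\begin{proof}
$(ii)\Rightarrow(i)$. For large $e$, if $\Phi_e^B(e)$ is defined then $\K^B(\Phi^B_e(e))<e$. So a finite modification of $y$ is $B$-DNC.

$(i)\Rightarrow(ii)$. Let $d\leq_TC$ be $B$-DNC. Given $n$, list the programs of length less than $n$ as $p_1,\dots,p_N$. For each $i$, compute an index $e_i$ such that $\Phi^B_{e_i}(e_i)$ is the $i$th entry of the tuple output by $p_i$ with oracle $B$, if there is such an entry. No $p_i$ outputs $y(n)=(d(e_1),\dots,d(e_N))$.
\end{proof}

Finally, a set cannot be noticeably correlated with too many independent events.

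\begin{lem}\label{lem:bessel}
In a probability space with measure $\nu$, let $\cZ_0,\cZ_1,\dots$ be pairwise independent events with $0<\nu(\cZ_i)<1$. For every event $\cO$,
\[
\sum_i\nu(\cZ_i)\big(\nu(\cO\mid\cZ_i)-\nu(\cO)\big)^2\leq1.
\]
\end{lem}

\begin{proof}
Put $p_i=\nu(\cZ_i)$. The functions $(1_{\cZ_i}-p_i)/\sqrt{p_i(1-p_i)}$ are orthonormal. The inner product of the $i$th one with $1_\cO$ is $\sqrt{p_i/(1-p_i)}\,\big(\nu(\cO\mid\cZ_i)-\nu(\cO)\big)$. Apply Bessel's inequality.
\end{proof}

\section{The main lemma}\label{sec:main}

We take two ideas from Bienvenu and Miller~\cite{BM}. The first is to build a sequence by finite extensions, while enlarging an open set whose measure above the current string stays below $1$. The second is to represent the terms of a series by independent events on disjoint intervals.

Their lemma requires one set that has no bounded cover. No such set is available when $A\leq_\LR B$, which is the only case of interest for $\leq_\WR$. We therefore let the set used at each step depend on the position already reached. The new point is that everything that can obstruct the addition of a test level fits into a single set of finite weight. The tails of that set provide the covering test.

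Call a pair $(\ell,x)$ \emph{admissible} if $\|x\|\geq5\ell+6$. Fix a computable family of pairwise disjoint intervals $I(\ell,x)\subseteq\N$, indexed by the admissible pairs, such that
\[
|I(\ell,x)|=\|x\|-4\ell-4\qquad\text{and}\qquad\min I(\ell,x)\geq x.
\]
Put $e(\ell,x)=1+\max I(\ell,x)$ and $\cZ(\ell,x)=\{X:I(\ell,x)\subseteq X\}$. The events $\cZ(\ell,x)$ are independent, and
\begin{equation}\label{eq:basic}
\mu(\cZ(\ell,x))=2^{4\ell+4}\,2^{-\|x\|}<1,\qquad e(\ell,x)>x\geq\|x\|\geq5\ell+6.
\end{equation}

\begin{defn}
Let $(S_k)$ be a sequence of subsets of $\N$ with $\wt(S_k)\leq2^{-k}$. We say that $X$ \emph{follows} $(S_k)$ if there are numbers $0=\ell_0<\ell_1<\cdots$ and $u_i\in S_{5\ell_i+6}$ such that, for all $i$,
\[
X\in\cZ(\ell_i,u_i)\qquad\text{and}\qquad\ell_{i+1}=e(\ell_i,u_i).
\]
\end{defn}

The bound on the weights ensures that $(\ell,x)$ is admissible for every $x\in S_{5\ell+6}$. The sequences that follow $(S_k)$ play the role of the class $W^\omega$ in~\cite{BM}. No effectiveness is assumed of $(S_k)$ in the lemma.

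\begin{lem}\label{lem:main}
Let $B$ be an oracle, and let $\wt(S_k)\leq2^{-k}$ for all $k$. At least one of the following holds:\\
(a) There is a $B$-vanishing sequence $(H_n)$ such that $(\forall n)(\exists k)\ S_k\subseteq E^B\cup H_n$.\\
(b) Some $X\in\WR^B$ follows $(S_k)$.
\end{lem}

\begin{proof}
Assume that (a) fails. A $B$-vanishing sequence remains so when finitely many terms are deleted. Hence:
\begin{quote}
$(*)$ For every $B$-vanishing $(H_n)$, there are arbitrarily large $n$ such that no $S_k$ is contained in $E^B\cup H_n$.
\end{quote}
In particular, every $S_k$ is nonempty. Below, each $B$-c.e.\ open set comes with an index. A string $\sigma$ of length $\ell$ is \emph{safe} for $\cO$ if $\mu(\cO\mid\sigma)\leq1-2^{-\ell}$. It is \emph{almost safe} if $\mu(\cO\mid\sigma)\leq1-2^{-\ell-1}$.

\medskip\noindent\emph{Obstructions.} For a $B$-c.e.\ open set $\cO$ and a string $\sigma$ of length $\ell$, let
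\[
L(\cO,\sigma)=\big\{x:(\ell,x)\text{ is admissible and }\mu\big(\cO\mid[\sigma]\cap\cZ(\ell,x)\big)>1-2^{-\ell-2}\big\}.
\]
This set is $B$-c.e., uniformly in $\cO$ and $\sigma$. Suppose that $\sigma$ is almost safe for $\cO$. The events $\cZ(\ell,x)$ depend only on positions beyond $\sigma$, so Lemma~\ref{lem:bessel} applies to them in the space $[\sigma]$. It gives
\[
\sum_{x\in L(\cO,\sigma)}2^{4\ell+4}\,2^{-\|x\|}\cdot\big(2^{-\ell-2}\big)^2\leq1,
\]
that is, $\wt(L(\cO,\sigma))\leq2^{-2\ell}$.

Let $L_\ell(\cO)$ be the union, over all $\sigma$ of length $\ell$, of the sets $L(\cO,\sigma)$, each capped at $2^{-2\ell}$. Then $L_\ell(\cO)$ is $B$-c.e.\ uniformly in $\ell$ and $\cO$, it has weight at most $2^{-\ell}$, and it contains $L(\cO,\sigma)$ for every almost safe $\sigma$ of length $\ell$.

\medskip\noindent\emph{Steps.} Let $\sigma$ be almost safe for $\cO$, let $\ell=|\sigma|$, and let $x\in S_{5\ell+6}\setminus L_\ell(\cO)$. The set $[\sigma]\cap\cZ(\ell,x)$ is a disjoint union of cylinders of length $e(\ell,x)\geq\ell+2$. Since $x\notin L(\cO,\sigma)$, one of these cylinders $[\tau]$ satisfies
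\[
\mu(\cO\mid\tau)\leq1-2^{-\ell-2}\leq1-2^{-|\tau|}.
\]
So $\tau$ is safe for $\cO$. We call the passage from $\sigma$ to $\tau$ an \emph{$\cO$-step using $x$}. The limit of infinitely many successive steps from the empty string follows $(S_k)$, whichever open sets are used.

\medskip\noindent\emph{Conditions.} A \emph{condition} is a pair $(\sigma,\cO)$ such that $\sigma$ is safe for $\cO$ and
\[
S_{5j+6}\not\subseteq L_j(\cO)\quad\text{for all }j\geq|\sigma|.
\]
The empty string and the empty set form a condition, because $L_j(\emptyset)=\emptyset$. From a condition $(\sigma,\cO)$ an $\cO$-step is always possible, and any such step leads to a condition $(\tau,\cO)$.

\medskip\noindent\emph{Claim.} Given a condition $(\sigma,\cO)$ and a generalized $B$-test $(\cV_m)$, there are $m$ and a string $\tau$, reached from $\sigma$ by a positive number of steps, such that $(\tau,\cO\cup\cV_m)$ is a condition.

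\medskip
Using $B'$, compute for each $\ell$ a number $m(\ell)$ with $\mu(\cV_{m(\ell)})\leq2^{-2\ell-1}$. Put
\[
\cO_\ell=\cO\cup\cV_{m(\ell)},\qquad M_\ell=\bigcup_{j\geq\ell}L_j(\cO_\ell).
\]
The set $M_\ell$ is $B$-c.e.\ with a $B'$-computable index, and $\wt(M_\ell)\leq2^{1-\ell}$. Let $b(n)$ be the maximum of $n$ and of the finitely many numbers $e(\ell,x)$ with $(\ell,x)$ admissible and $x\leq n$. Define
\[
H_n=\{x>n:x\in M_\ell\text{ for some }\ell\leq b(n)\}.
\]
Each $H_n$ is $B$-c.e.\ with a $B'$-computable index. It consists of elements greater than $n$ of the set $\bigcup_\ell M_\ell$, which has finite weight. So $\wt(H_n)\to0$, and $(H_n)$ is $B$-vanishing.

By Lemma~\ref{lem:absorb}(i), after taking some $\cO$-steps we may assume that $L_j(\cO)\subseteq E^B$ for all $j\geq|\sigma|$. By $(*)$, fix $n\geq|\sigma|$ such that for every $j$ we can choose
\[
x_j\in S_{5j+6}\setminus(E^B\cup H_n).
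\]
Note that $x_j>j$ by~\eqref{eq:basic}.

Now, as long as the length $j$ of the current string satisfies $x_j\leq n$, take an $\cO$-step using $x_j$. This is allowed because $x_j\notin E^B$, and the new length is $e(j,x_j)\leq b(n)$. Lengths increase, so the process stops. We arrive at a string $\rho$ that is safe for $\cO$ and whose length $\ell$ satisfies
\[
\ell\leq b(n)\qquad\text{and}\qquad x_\ell>n.
\]
Since $\mu(\cO_\ell\mid\rho)\leq1-2^{-\ell}+2^\ell\,2^{-2\ell-1}=1-2^{-\ell-1}$, the string $\rho$ is almost safe for $\cO_\ell$. Since $x_\ell>n$ and $x_\ell\notin H_n$, we have $x_\ell\notin M_\ell$, and hence $x_\ell\notin L_\ell(\cO_\ell)$. So we can take an $\cO_\ell$-step using $x_\ell$. It leads to a string $\tau$ that is safe for $\cO_\ell$, with $|\tau|>x_\ell>n$.

For every $j\geq|\tau|$ we have $x_j>j>n$ and $x_j\notin H_n$. Again $x_j\notin M_\ell$, and hence $x_j\notin L_j(\cO_\ell)$. Thus $(\tau,\cO_\ell)$ is a condition, which proves the claim.

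\medskip
There are countably many generalized $B$-tests. Starting from the empty condition, apply the claim to each of them in turn, and let $X$ be the limit of the strings obtained. Then $X$ follows $(S_k)$. Each generalized $B$-test has a level $\cV_m$ that is included in the open sets of all sufficiently late conditions. So $\mu(\cV_m\mid\sigma)<1$ for infinitely many prefixes $\sigma$ of $X$. As $\cV_m$ is open, $X\notin\cV_m$. Therefore $X\in\WR^B$.
\end{proof}

To use the lemma, we need to know that following an effective sequence is incompatible with randomness.

\begin{prop}\label{prop:follow}
Let $\wt(S_k)\leq2^{-k}$ for all $k$, and let $X$ follow $(S_k)$.\\
(i) If the $S_k$ are $A$-c.e.\ with $A'$-computable indices, then $X\notin\WR^A$.\\
(ii) If $S_k=\{s(k)\}$ for a function $s\leq_TC$, then $C$ computes an infinite subset of $X$.
\end{prop}

\begin{proof}
(i) Put
\[
\cG_n=\bigcup\big\{\cZ(\ell,x):x\in S_{5\ell+6}\text{ and }\ell\leq n<e(\ell,x)\big\}.
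\]
Only finitely many $\ell$ are involved, so $\cG_n$ is an $A$-c.e.\ open set with an $A'$-computable index. By~\eqref{eq:basic},
\[
\sum_\ell\sum_{x\in S_{5\ell+6}}\mu(\cZ(\ell,x))\leq\sum_\ell2^{-\ell-2}<\infty.
\]
Each pair $(\ell,x)$ contributes to only finitely many $\cG_n$, so $\mu(\cG_n)\to0$. Every $n$ lies in some interval $[\ell_i,\ell_{i+1})$, so $X\in\bigcap_n\cG_n$. Apply Lemma~\ref{lem:limit}.

(ii) Here there is no choice of $u_i$, and $C$ computes the sequence of pairs $(\ell_i,u_i)$. The set $\bigcup_iI(\ell_i,u_i)$ is infinite, $C$-c.e., and contained in $X$. It has an infinite $C$-computable subset.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Lowness for weak $2$-randomness versus Kurtz randomness}\label{ssec:kurtz}

The class $\WR^B$ is contained in both $\MLR^B$ and $\KR^{B'}$. This gives two obvious ways in which it can be contained in $\KR^C$. We will see that there are no others. The following proposition adapts known arguments~\cite{GM,SY,KM}.

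\begin{prop}\label{prop:easy}
Let $\cP$ be a null $\Pi^0_1(C)$ class.\\
(i) If $C$ computes no $B$-DNC function, then $\cP$ is covered by a Martin-L\"of $B$-test.\\
(ii) If $C$ is often traceable by $D$, then $\cP$ is contained in a null $\Pi^0_1(D)$ class.
\end{prop}

\begin{proof}
Let $\mathcal D_i$ be the clopen set with code $i$. There is an $f\leq_TC$ such that $\cP\subseteq\mathcal D_{f(n)}$ and $\mu(\mathcal D_{f(n)})\leq4^{-n}$ for all $n$.

(i) By Lemma~\ref{lem:dnc}, $\K^B(f(n))<n$ for infinitely many $n$. So $\cP$ is contained in every level of the Martin-L\"of $B$-test
\[
\cV_m=\bigcup_{n>m}\bigcup\{\mathcal D_i:\K^B(i)<n\text{ and }\mu(\mathcal D_i)\leq4^{-n}\}.
\]

(ii) Take $h$ and $(T_n)$ for $f$. The sets
\[
\bigcup_{m\leq n\leq h(m)}\bigcup\{\mathcal D_i:i\in T_n\text{ and }\mu(\mathcal D_i)\leq4^{-n}\}
\]
form a $D$-computable sequence of clopen sets. The $m$th one contains $\cP$ and has measure at most $2^{1-m}$.
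\end{proof}

\begin{thm}\label{thm:kurtz}
For all oracles $B$ and $C$, the following are equivalent:\\
(i) $\WR^B\subseteq\KR^C$.\\
(ii) $C$ computes no infinite subset of a member of $\WR^B$.\\
(iii) $C$ computes no $B$-DNC function, or $C$ is often traceable by $B'$.\\
(iv) $\MLR^B\subseteq\KR^C$ or $\KR^{B'}\subseteq\KR^C$.\\
(v) Every null $\Pi^0_1(C)$ class is contained in a null $\Pi^0_2(B)$ class.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:easy} and Lemma~\ref{lem:limit}, (iii) implies both (iv) and (v), and each of these implies (i). The supersets of an infinite $C$-computable set form a null $\Pi^0_1(C)$ class, so (i) implies (ii).

$(ii)\Rightarrow(iii)$. Suppose that $C$ computes a $B$-DNC function, and let $f\leq_TC$. Take $y$ as in Lemma~\ref{lem:dnc}. For a large enough constant $a$, the $C$-computable function $z(k)=\langle y(2k+a),f(k)\rangle$ satisfies
\[
\K^B(z(k))\geq2k\quad\text{for all }k.
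\]
Let $S_k=\{\langle z(k),k\rangle\}$. This set has weight $2^{-k}$ and is disjoint from $E^B$. By (ii) and Proposition~\ref{prop:follow}(ii), no member of $\WR^B$ follows $(S_k)$. So Lemma~\ref{lem:main} gives a $B$-vanishing sequence $(H_m)$ such that each $H_m$ contains some $\langle z(k),k\rangle$. Passing to a $B'$-computable subsequence, we may assume that $\wt(H_m)\leq2^{-m-1}$. Let $i(m)$ be the $B'$-computable index of $H_m$.

Suppose that $\langle z(k),k\rangle\in H_m$. The bound on the weight gives $k>m$. Lemma~\ref{lem:absorb}(ii) gives $2k\leq\K^B(z(k))\leq k+i(m)+c$. Hence $k\leq h(m)$, where $h(m)=i(m)+c$. Moreover, $f(k)$ belongs to
\[
T_k=\big\{v:\langle\langle u,v\rangle,k\rangle\in H_m\text{ for some }u\text{ and some }m<k\big\}.
\]
We have $|T_k|\leq\sum_m2^{k-m-1}\leq2^k$. As $T_k$ is a finite $B$-c.e.\ set with a $B'$-computable index, $B'$ computes its canonical index. Thus $h$ and $(T_k)$ are as required for $f$.
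\end{proof}

Taking $B=\emptyset$ gives the shaded entry of the table. Item (ii) is the analogue of the theorem of Kjos-Hanssen~\cite{KH09} and of Greenberg and Miller~\cite{GM} that the DNC degrees are those that compute an infinite subset of a Martin-L\"of random set. Above $\emptyset'$ the answer can be put in classical terms, by an argument like that of~\cite{SY}.

\begin{cor}
Let $A\geq_T\emptyset'$. The following are equivalent:\\
(i) $A\in\Low(\WR,\KR)$.\\
(ii) $A$ computes no $\emptyset'$-DNC function, and every $A$-computable function is dominated by a $\emptyset'$-computable function.
\end{cor}

\begin{proof}
Since $A$ computes a DNC function, (i) says that $A$ is often traceable by $\emptyset'$.

$(i)\Rightarrow(ii)$. If $f\leq_TA$ is increasing, then $f(m)\leq\max\bigcup_{m\leq n\leq h(m)}T_n$, which gives domination. For large $n$, the elements of a $\emptyset'$-computable trace $T_n$ have $\K^{\emptyset'}$-complexity less than $2n$. So no $f\leq_TA$ satisfies $\K^{\emptyset'}(f(n))\geq2n$ for all $n$, and Lemma~\ref{lem:dnc} applies.

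$(ii)\Rightarrow(i)$. Let $f\leq_TA$. By Lemma~\ref{lem:dnc}, given $m$, the oracle $A$ can find $s(m)\geq n\geq m$ such that a program of length less than $n$ outputs $f(n)$ within $s(m)$ steps with oracle $\emptyset'$. Let $h\geq s$ be increasing and $\emptyset'$-computable. Let $T_n$ consist of the outputs produced within $h(n)$ steps, with oracle $\emptyset'$, by the programs of length less than $n$. Then $h$ and $(T_n)$ are as required for $f$.
\end{proof}

\subsection{The reducibility associated with weak $2$-randomness}\label{ssec:red}

The next theorem is the counterpart for $\leq_\WR$ of the characterizations of $\leq_\LR$ in~\cite{KH07,KMS}. It makes no assumption on the oracles.

\begin{thm}\label{thm:red}
For all oracles $A$ and $B$, the following are equivalent:\\
(i) $A\leq_\WR B$.\\
(ii) For every uniformly $A$-c.e.\ sequence $(S_k)$ with $\wt(S_k)\to0$, there is a $B$-vanishing sequence $(H_n)$ such that $(\forall n)(\exists k)\ S_k\subseteq E^B\cup H_n$.\\
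(iii) For every generalized $A$-test $(\cU_k)$, there is a generalized $B$-test $(\cV_n)$ such that $(\forall n)(\exists k)\ \cU_k\subseteq\cE^B\cup\cV_n$.
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$. Using $A'$, select a subsequence of $(S_k)$ whose $k$th term has weight at most $2^{-k}$. By Proposition~\ref{prop:follow}(i), no member of $\WR^A$ follows it. By (i), neither does any member of $\WR^B$. So alternative (a) of Lemma~\ref{lem:main} holds for the subsequence.

$(ii)\Rightarrow(iii)$. Write $\cU_k=[R_k]$, with $R_k$ prefix-free and uniformly $A$-c.e. Apply (ii) to $S_k=\{\langle\sigma,|\sigma|\rangle:\sigma\in R_k\}$, which has weight $\mu(\cU_k)$. Each set $\cE^B\cup\cO(H_n)$ then contains some $\cU_k$. Let $(\cV_m)$ be given by Lemma~\ref{lem:limit} for the sets $\cO(H_n)$. Since $(\cU_k)$ is decreasing, for each $m$ a single $\cU_k$ is contained in $\cE^B\cup\cO(H_n)$ for all $n\leq m$. It is therefore contained in $\cE^B\cup\cV_m$.

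$(iii)\Rightarrow(i)$. Suppose that $X\in\WR^B$ and $X\in\bigcap_k\cU_k$ for a generalized $A$-test $(\cU_k)$. By Ku\v{c}era's theorem, $X=\sigma Y$ with $Y\notin\cE^B$. The sets $(\cU_k\mid\sigma)$ form a generalized $A$-test, and all of them contain $Y$. Applying (iii) to this test, we get a generalized $B$-test $(\cV_n)$ with $Y\in\bigcap_n\cV_n$. This is impossible, because $Y$ is a tail of a member of $\WR^B$.
\end{proof}

\begin{cor}
The relation $\leq_\WR$ is arithmetical.
\end{cor}

\begin{proof}
Condition (iii) quantifies only over numbers and indices. Being an index of a generalized test is arithmetical in the oracle. By compactness, the inclusion of an $A$-c.e.\ open set in a $B$-c.e.\ open set is $\Pi^0_2(A\oplus B)$.
\end{proof}

We also recover the following fact from~\cite{BMN}, which we need below.

\begin{cor}\label{cor:lr}
If $A\leq_\WR B$, then $A\leq_\LR B$.
\end{cor}

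\begin{proof}
Apply (iii) to a universal Martin-L\"of $A$-test, and take $n$ with $\mu(\cV_n)<1/2$. The bounded $B$-c.e.\ open set $\cE^B\cup\cV_n$ contains all tails of every $X\notin\MLR^A$. By Ku\v{c}era's theorem, no such $X$ is in $\MLR^B$.
\end{proof}

\section{Reformulation via LR-reducibility and traces}\label{sec:reform}

\subsection{What must be added to LR-reducibility}

If $A\leq_\LR B$, then $B$ can cover a level of a generalized $A$-test, but the cover may be far too large. The next proof shows that finitely much advice suffices to cut it down, and that traceability supplies the advice often enough. We use the theorem of~\cite{KMS} that $A\leq_\LR B$ implies $\K^B\leq\K^A+O(1)$. Part (b) extends the sufficient condition ``$A\leq_\LR B$ and $A\leq_TB'$''.

\begin{prop}\label{prop:suff}
Suppose that $A\leq_\LR B$ and that one of the following holds:\\
(a) $A'$ computes a $B$-DNC function and is often traceable by $B'$.\\
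(b) $A\oplus B'$ is often traceable by $B'$.\\
Then for every generalized $A$-test $(\cU_k)$ there is a generalized $B$-test $(\cV_m)$ such that $(\forall m)(\exists k)\ \cU_k\subseteq\cV_m$. In particular, $A\leq_\WR B$.
\end{prop}

\begin{proof}
Write $\cU_k=[R_k]$, with $R_k$ prefix-free and uniformly $A$-c.e., enumerated with finitely many strings at each stage. Let $C=A'$ in case (a) and $C=A\oplus B'$ in case (b). We first show that $C\geq_TA'$, and that $C$ computes, from $k$, a finite set $F_k\subseteq R_k$ and an index of a $B$-c.e.\ set of strings $J_k$ such that
\begin{equation}\label{eq:advice}
R_k\subseteq F_k\cup J_k\qquad\text{and}\qquad\mu([J_k])=O(2^{-k}).
\end{equation}

\medskip\noindent\emph{Case (a).} By Lemma~\ref{lem:dnc}, there is a $y\leq_TA'$ with $\K^B(y(k))\geq2k$. Let $y_s$ be an $A$-computable approximation to $y$. The set
\[
Q=\{(k,\sigma,y_s(k)):\sigma\text{ enters }R_k\text{ at stage }s\}
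\]
is $A$-c.e., and $\sum_{(k,\sigma,v)\in Q}2^{-k-|\sigma|}\leq2$. By the coding theorem and $A\leq_\LR B$, there is a constant $c$ such that $Q$ is contained in the $B$-c.e.\ set
\[
J=\{(k,\sigma,v):\K^B(k,\sigma,v)\leq k+|\sigma|+c\}.
\]
The function $p(v)=\sum_{k,\sigma:(k,\sigma,v)\in J}2^{-k-|\sigma|}$ is $B$-left-c.e., with sum at most $2^c$. So $p(y(k))=O(2^{-2k})$. Put $J_k=\{\sigma:(k,\sigma,y(k))\in J\}$. Then $\mu([J_k])\leq2^kp(y(k))=O(2^{-k})$. The oracle $A'$ finds a stage from which on $y_s(k)=y(k)$. Let $F_k$ be the part of $R_k$ enumerated before that stage. Then~\eqref{eq:advice} holds.

\medskip\noindent\emph{Case (b).} That $A'\leq_TA\oplus B'$ is known~\cite{Simpson}, and is seen as follows. If $\Phi^A_e(e)$ halts at step $s$, then $\K^B(s)\leq\K^A(s)+O(1)\leq e+O(1)$, and $B'$ computes a bound on the numbers $s$ with this property.

As in case (a), there is a $c$ such that all pairs $(k,\sigma)$ with $\sigma\in R_k$ belong to
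\[
J=\{(j,\sigma):\K^B(j,\sigma)\leq j+|\sigma|+c\},
\]
and $\sum_{(j,\sigma)\in J}2^{-j-|\sigma|}<\infty$. Given $k$, the oracle $B'$ finds a finite $J'\subseteq J$ such that the sum over $J\setminus J'$ is at most $4^{-k}$. Put $J_k=\{\sigma:(k,\sigma)\in J\setminus J'\}$ and $F_k=\{\sigma\in R_k:(k,\sigma)\in J'\}$. Both can be found using $A'\oplus B'\leq_TC$, and~\eqref{eq:advice} holds.

\medskip
In either case, $[F_k\cup J_k]$ is a $B$-c.e.\ open set containing $\cU_k$, of measure at most $\mu(\cU_k)+O(2^{-k})$. Given $n$, the oracle $A'$ finds a $k$ for which this bound is at most $4^{-n}$. So there is an $f\leq_TC$ such that $f(n)$ is an index of a $B$-c.e.\ open set of measure at most $4^{-n}$ that contains some $\cU_k$.

Take $B'$-computable $h$ and $(T_n)$ for $f$. Let $\cH_m$ be the union, over $m\leq n\leq h(m)$, of the $B$-c.e.\ open sets that have an index in $T_n$ and measure at most $4^{-n}$. This is a finite union, and $B'$ computes an index for it. It contains some $\cU_k$, and $\mu(\cH_m)\leq2^{1-m}$. Since $(\cU_k)$ is decreasing, Lemma~\ref{lem:limit} gives the required test.
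\end{proof}

\begin{thm}\label{thm:trace}
Suppose that $A'$ computes a $B$-DNC function. The following are equivalent:\\
(i) $A\leq_\WR B$.\\
(ii) $A\leq_\LR B$ and $\KR^{B'}\subseteq\KR^{A'}$.\\
(iii) $A\leq_\LR B$ and $A'$ is often traceable by $B'$.\\
(iv) Every null $\Pi^0_2(A)$ class is contained in a null $\Pi^0_2(B)$ class.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:limit}, each of (i) and (ii) implies $\WR^B\subseteq\KR^{A'}$. Theorem~\ref{thm:kurtz} with $C=A'$ then shows that $A'$ is often traceable by $B'$. Together with Corollary~\ref{cor:lr}, this proves that each of (i) and (ii) implies (iii). Conversely, (iii) implies (ii) by Proposition~\ref{prop:easy}(ii), and (iv) by Proposition~\ref{prop:suff}. Finally, (iv) clearly implies (i).
\end{proof}

\begin{rem}
The hypothesis holds for every $A$ as soon as $\emptyset'$ computes a $B$-DNC function. This is so when $B$ is low. By Lemma~\ref{lem:dnc}, it is also so when Chaitin's $\Omega$ is in $\MLR^B$, hence for almost every $B$. By~\cite{BMN}, it is so exactly when $\MLR^B\not\subseteq\WR$. For pairs that do not satisfy the hypothesis, Theorem~\ref{thm:red} still applies, but we do not know whether (i) and (iv) remain equivalent.
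\end{rem}

\subsection{A final application: lower cones}

We use two results from the literature. Barmpalias~\cite{Bar} proved that if $B$ is $\Delta^0_2$ and not $\K$-trivial, then there is a nonempty perfect $\Pi^0_1$ class all of whose members are $\leq_\LR B$. Terwijn and Zambella~\cite{TZ} proved that there are continuum many computably traceable sets. Relativized to an oracle $D$, this gives continuum many $X$ such that every $f\leq_TX\oplus D$ has a $D$-computable trace $(T_n)$ with $|T_n|\leq2^n$ and $f(n)\in T_n$ for all $n$.

\begin{thm}
Let $B$ be $\Delta^0_2$. The class $\{A:A\leq_\WR B\}$ is countable if $B$ is $\K$-trivial, and has the cardinality of the continuum otherwise.
\end{thm}

\begin{proof}
The $\K$-trivial sets are the sets $\leq_\LR\emptyset$, and there are countably many of them~\cite{Nies}. So the first claim follows from Corollary~\ref{cor:lr}.

If $B$ is not $\K$-trivial, let $\cP$ be the class given by Barmpalias's theorem. Its tree of extendible strings is perfect and $\emptyset'$-computable. For $X\in\cs$, let $A_X$ be the member of $\cP$ that takes the direction $X(n)$ at the $n$th branching it meets. The map $X\mapsto A_X$ is injective, $A_X\leq_\LR B$, and $A_X\oplus B'\leq_TX\oplus B'$. By the theorem of Terwijn and Zambella relative to $B'$, there are continuum many $X$ such that $A_X\oplus B'$ is often traceable by $B'$. For each of them, $A_X\leq_\WR B$ by Proposition~\ref{prop:suff}(b).
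\end{proof}

\end{document}
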